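\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\logic}{\mathcal}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\True}{\mathsf{t}}
\newcommand{\False}{\mathsf{f}}
\newcommand{\Neither}{\mathsf{n}}
\newcommand{\Both}{\mathsf{b}}
\newcommand{\DM}{\alg{DM}_{1}}
\newcommand{\Fr}{\alg{Fr}}
\newcommand{\DMm}[1]{\mathbb{DM}_{#1}}
\newcommand{\Pm}[1]{\mathbb{P}_{#1}}
\newcommand{\Km}[1]{\mathbb{K}_{#1}}
\newcommand{\Bm}[1]{\mathbb{B}_{#1}}
\newcommand{\BD}[1]{\logic{BD}_{#1}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title[Representing $n$-filters on De Morgan lattices]{A short proof of the representation theorem for $n$-filters on De~Morgan lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

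\begin{document}

\begin{abstract}
P\v{r}enosil showed that the (complete, consistent, classical) $n$-filters on a De~Morgan lattice are the intersections of the prime ones, and that the prime ones are the homomorphic preimages of a single finite upset. We give a short proof from first principles. It never generates an $n$-filter or forms a quotient. Instead, it maximizes an ordinary ideal and then defines the required prime filters by one formula, which serves in all cases. We deduce the accompanying classification and finite basis theorems for logics of prime upsets and logics of filters. We also show that the proposed axiomatization of Shramko's logic of anything but falsehood is incomplete, and we replace it by a complete one.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we accept a proposition whenever at least one of $n$ sources supports it. We cannot then accept the conjunction of everything we accept, since different conjuncts may come from different sources. The pigeonhole principle does save part of the rule of adjunction. If we accept the conjunction of any $n$ out of $n+1$ propositions, then two of these conjunctions share a source, and that source supports all $n+1$ propositions. An upward closed subset (upset) of a lattice which obeys this weakened rule is called an \emph{$n$-filter}.

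In P\v{r}enosil's study of logics of upsets~\cite{dm}, each source takes values in the four-element De~Morgan lattice $\DM$ of Belnap--Dunn logic. Its elements are $\False < \Neither, \Both < \True$, where $\Neither$ and $\Both$ are incomparable and fixed by negation. The structure $\DMm{n}$ consists of the algebra $(\DM)^{n}$, in which a tuple is designated if \emph{some} coordinate lies in $\{ \True, \Both \}$. Its substructures $\Pm{n}$, $\Km{n}$, $\Bm{n}$ are obtained by forbidding the value $\Neither$, the value $\Both$, and both values, respectively.

An upset $F$ of a De~Morgan lattice may satisfy the following implications for all $x, y, z, u$:
\begin{align}
  x \in F & \implies x \wedge (y \vee \neg y) \in F, \label{comp} \\
  (x \wedge \neg x) \vee y \in F & \implies y \in F, \label{cons} \\
  ((x \wedge \neg x) \wedge z) \vee u \in F & \implies ((y \vee \neg y) \wedge z) \vee u \in F. \label{kalm}
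\end{align}
It is \emph{complete} if it is non-empty and satisfies \eqref{comp}, in which case it contains every $y \vee \neg y$. It is \emph{consistent} if it is not the whole lattice and satisfies \eqref{cons}. It is \emph{classical} if it is complete and consistent, and \emph{Kalman} if it satisfies \eqref{kalm}. Finally, it is \emph{prime} if $x \vee y \in F$ implies $x \in F$ or $y \in F$.

Our purpose is to give a simpler proof of the main theorem of~\cite{dm}, together with its Kalman variant (see Theorems~\ref{thm: preimages} and~\ref{thm: intersections}).

\begin{theorem*}
A subset of a De~Morgan lattice is a (complete, consistent, classical) $n$-filter if and only if it is an intersection of a non-empty family of prime $n$-filters of the same kind. It is a (complete, consistent, classical) prime $n$-filter if and only if it is a homomorphic preimage of the designated set of $\DMm{n}$ ($\Pm{n}$, $\Km{n}$, $\Bm{n}$).
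\end{theorem*}

The original proof enlarges the given $n$-filter to a maximal one, so it has to know which $n$-filter a set generates. This is worked out for distributive lattices in~\cite{dl}, through a common refinement lemma, a generation lemma, and a formula for the intersection of two generated $n$-filters. The paper~\cite{dm} then adds four closure operators, descriptions of the least Kleene and Boolean congruences, and three separate arguments for the complete, consistent, and remaining cases.

None of this is needed if one enlarges the ideal instead. Let $J$ be an ideal which is maximal among those disjoint from an $n$-filter $F$. We show that the complement of $J$ is a union of $n$ prime filters of the form
\begin{align*}
  \set{x}{(x \wedge a) \vee c \in F \text{ for some } c \in J}.
\end{align*}
Sets of this form inherit each of \eqref{comp}--\eqref{kalm} from $F$ by distributivity, so all kinds of $n$-filters are handled at once. The only result used without proof is Zorn's lemma.

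The ingredients have precedents. The maximality argument is the one familiar from the prime ideal theorem. Joining a rule with a fixed element is the device of disjunctive variants, used in~\cite{shoesmith+smiley,font97,shramko-fde} and in Section~3 of~\cite{dm}. Decomposing a set into $n$ filters or ideals by counting elements with small pairwise meets goes back at least to Hindman~\cite{hindman} and Cornish~\cite{cornish}. It is also the method of~\cite{dl}, where the components are obtained as maximal filters. Meeting with a fixed element in order to isolate a component occurs in~\cite{dm}. A Boolean relative of the theorem~\cite{apostoli} underlies the completeness of weakly aggregative modal logic, which is proved in~\cite{apostoli+brown,njs} by means of hypergraph colourings. Our contribution is to obtain both the prime $n$-filter and its components by explicit formulas, which makes the theory of generated $n$-filters unnecessary.

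In Section~\ref{sec: extensions} we deduce the two classification theorems and the two finite basis theorems of~\cite{dm}. That paper also offers an axiomatization of Shramko's logic of anything but falsehood~\cite{shramko-abf} relative to the logic $\BD{\infty}$ of all upsets. This axiomatization turns out to be incomplete (Fact~\ref{fact: counterexample}), and we prove the following in its place (Theorem~\ref{thm: abf}).

\begin{theorem*}
The logic of $\pair{\DM}{\{ \True, \Neither, \Both \}}$ is obtained by adding to $\BD{\infty}$ the two rules $\emptyset \vdash x \vee \neg x$ and $(x \wedge \neg y) \vee z, \, y \vee z \vdash (x \wedge y) \vee z$.
\end{theorem*}

All references to~\cite{dm} are to its arXiv version, which we have not compared with the journal version.

\section{$n$-filters on De~Morgan lattices}

We first prove two lemmas about distributive lattices. We then add negation and obtain the two halves of the main theorem.

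\subsection{Two lemmas on distributive lattices}

Lattices are non-empty but need not be bounded, and $n \geq 1$. An \emph{$n$-filter} is an upset $F$ which satisfies \emph{$n$-adjunction}:\footnote{Equivalently, each non-empty finite $X$ with $\bigwedge X \notin F$ has a non-empty subset $Y$ of at most $n$ elements with $\bigwedge Y \notin F$. This condition clearly implies $n$-adjunction. Conversely, if a minimal such $Y$ had more than $n$ elements, we could split it into $n+1$ non-empty blocks, and the meets of these blocks would violate $n$-adjunction.}
\begin{align*}
  \bigwedge_{j \neq i} x_{j} \in F \text{ for each } i \in \{ 0, \dots, n \} \implies x_{0} \wedge \dots \wedge x_{n} \in F.
\end{align*}
A \emph{filter} is a $1$-filter. As in~\cite{dm}, the empty set and the whole lattice count as prime filters. Each upset $F$ and element $c$ determine two further upsets:
\begin{align*}
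  F^{\vee c} & := \set{x}{x \vee c \in F}, & F^{\wedge c} & := \set{x}{x \wedge c \in F}.
\end{align*}

\begin{lemma}[Prime extension] \label{lemma: extension}
Let $F$ be an upset of a lattice and $I$ a non-empty ideal disjoint from $F$. Then some directed union of upsets of the form $F^{\vee c}$ is a prime upset which contains $F$ and is disjoint from $I$.
\end{lemma}

\begin{proof}
By Zorn's lemma, $I$ extends to an ideal $J$ which is maximal among those disjoint from $F$. Its complement $G$ is a prime upset which contains $F$ and is disjoint from $I$. If $x \vee c \in F$ for some $c \in J$, then $x \notin J$. Conversely, if $x \notin J$, then the ideal generated by $J$ and $x$ meets $F$, so $x \vee c \in F$ for some $c \in J$. Thus $G = \bigcup_{c \in J} F^{\vee c}$. This union is directed, since $F^{\vee c} \cup F^{\vee d} \subseteq F^{\vee (c \vee d)}$.
\end{proof}

\begin{lemma}[Prime decomposition] \label{lemma: decomposition}
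An upset $G$ of a distributive lattice is a prime $n$-filter if and only if it is a union of $n$ prime filters, not necessarily distinct. These can be taken to have the form $G^{\wedge a}$, and to be non-empty if $G$ is.
\end{lemma}

\begin{proof}
A union of $n$ prime filters is prime. It satisfies $n$-adjunction because two of the $n+1$ premises lie in the same filter, and their meet is the conclusion.

Conversely, let $G$ be a prime $n$-filter, which we may assume to be non-empty. Call a list of elements $a_{i} \in G$ \emph{separated} if $a_{i} \wedge a_{j} \notin G$ whenever $i \neq j$. No list $a_{0}, \dots, a_{n} \in G$ is separated. Indeed, put $x_{i} := \bigvee_{j \neq i} a_{j}$. Then $\bigwedge_{j \neq i} x_{j} \geq a_{i}$ for each $i$, so $x_{0} \wedge \dots \wedge x_{n} \in G$. Expand this meet by distributivity. Since $x_{i}$ omits $a_{i}$, each resulting term involves at least two indices. By primeness one of the terms lies in $G$, and hence so does some $a_{i} \wedge a_{j}$ with $i \neq j$.

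There is therefore a longest separated list $a_{1}, \dots, a_{k}$, and $1 \leq k \leq n$. Each $G^{\wedge a_{i}}$ contains $a_{i}$, is contained in $G$, and is prime by distributivity. It is a filter: if it contained $x$ and $y$ but not $x \wedge y$, then replacing $a_{i}$ by the two entries $x \wedge a_{i}$ and $y \wedge a_{i}$ would give a longer separated list. These filters cover $G$: an element of $G$ lying in none of them could be appended to the list.
\end{proof}

\subsection{Prime $n$-filters as homomorphic preimages}

A \emph{De~Morgan lattice} is a distributive lattice with an order-reversing involution $\neg$. The two constructions above respect all the conditions that we need.

\begin{lemma}[Inheritance] \label{lemma: inheritance}
Let $F$ be an upset of a De~Morgan lattice. Each of \eqref{comp}--\eqref{kalm} passes from $F$ to $F^{\vee c}$ and to $F^{\wedge c}$, and $n$-adjunction passes from $F$ to $F^{\vee c}$.
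\end{lemma}

\begin{proof}
Write $d := x \wedge \neg x$ and $e := y \vee \neg y$. For the three implications, use the corresponding row below, with $w \in \{ d, e \}$ in the last row:
\begin{align*}
  (x \vee c) \wedge e & \leq (x \wedge e) \vee c, & (x \wedge c) \wedge e & = (x \wedge e) \wedge c, \\
  (d \vee y) \vee c & = d \vee (y \vee c), & (d \vee y) \wedge c & \leq d \vee (y \wedge c), \\
  ((w \wedge z) \vee u) \vee c & = (w \wedge z) \vee (u \vee c), & ((w \wedge z) \vee u) \wedge c & = (w \wedge z \wedge c) \vee (u \wedge c).
\end{align*}
For $n$-adjunction, note that the map $x \mapsto x \vee c$ preserves meets.
\end{proof}

The next lemma is well known (cf.~\cite[Proposition~3.2]{pynko}). We identify $\DM$ with $\{ 0, 1 \}^{2}$, where the second coordinate is ordered in reverse and $\neg$ swaps the coordinates. Thus $\True = (1,0)$, $\Both = (1,1)$, $\Neither = (0,0)$, and $\False = (0,1)$. Given a set $P$ with characteristic function $\chi$, put $h_{P}(x) := (\chi(x), \chi(\neg x))$.

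\begin{lemma}[Homomorphisms into $\DM$] \label{lemma: hom}
The maps $P \mapsto h_{P}$ and $h \mapsto h^{-1} \{ \True, \Both \}$ are mutually inverse bijections between the prime filters on a De~Morgan lattice and its homomorphisms into $\DM$. A prime filter $P$ is complete if and only if $h_{P}$ omits $\Neither$, consistent if and only if $h_{P}$ omits $\Both$, and Kalman if and only if $h_{P}$ omits at least one of these values.
\end{lemma}

\begin{proof}
The set $P$ is a prime filter exactly when $\chi$ preserves meets and joins, so the first claim follows from the De~Morgan laws. Next, $h_{P}$ omits $\Neither$ exactly when $P$ contains every $y \vee \neg y$, which for a filter is completeness. It omits $\Both$ exactly when $P$ contains no $x \wedge \neg x$, which for a prime upset is consistency. Finally, for a prime filter \eqref{kalm} says that $x \wedge \neg x \in P$ implies $y \vee \neg y \in P$. (In one direction take $z := x \wedge \neg x$ and $u := y \vee \neg y$, and in the other apply $\chi$.) This says that $h_{P}$ does not take both of the values $\Both$ and $\Neither$.
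\end{proof}

Let $\Pm{i} \otimes \Km{n-i}$ be the substructure of $\DMm{n}$ which forbids $\Neither$ in the first $i$ coordinates and $\Both$ in the others.

\begin{theorem}[Prime $n$-filters] \label{thm: preimages}
A subset of a De~Morgan lattice is a (complete, consistent, classical) prime $n$-filter if and only if it is a homomorphic preimage of the designated set of $\DMm{n}$ ($\Pm{n}$, $\Km{n}$, $\Bm{n}$). It is a Kalman prime $n$-filter if and only if it is such a preimage for some $\Pm{i} \otimes \Km{n-i}$ with $0 \leq i \leq n$.
\end{theorem}

\begin{proof}
A homomorphism into $(\DM)^{n}$ is a tuple of $n$ homomorphisms into $\DM$. By Lemma~\ref{lemma: hom}, the preimages in question are therefore the unions of $n$ prime filters of the given kind.

Such a union is a prime $n$-filter by Lemma~\ref{lemma: decomposition}. It is of the same kind, because \eqref{comp}--\eqref{kalm} have one premise each and a consistent prime filter contains no $x \wedge \neg x$. Conversely, Lemma~\ref{lemma: decomposition} writes a prime $n$-filter $G$ as a union of $n$ prime filters $G^{\wedge a} \subseteq G$, which are non-empty if $G$ is. They are of the same kind as $G$ by Lemma~\ref{lemma: inheritance}.
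\end{proof}

\subsection{$n$-filters as intersections}

\begin{theorem}[Separation and intersection] \label{thm: intersections}
A (complete, consistent, classical, Kalman) $n$-filter $F$ on a De~Morgan lattice which is disjoint from a non-empty ideal $I$ lies in a prime $n$-filter of the same kind disjoint from $I$. The $n$-filters of each kind are exactly the intersections of non-empty families of prime $n$-filters of that kind.
\end{theorem}

\begin{proof}
Take the prime upset $G$ given by Lemma~\ref{lemma: extension}. It is not the whole lattice, and it is non-empty if $F$ is. The relevant implications hold in each $F^{\vee c}$ by Lemma~\ref{lemma: inheritance}. Having finitely many premises, they also hold in the directed union $G$. This proves the first claim.

If $F$ is the whole lattice, it is itself prime. Otherwise, applying the first claim to the principal ideal of each element outside $F$ exhibits $F$ as an intersection of the required form. Conversely, intersections preserve all the defining implications, and an intersection of complete upsets contains every $y \vee \neg y$.
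\end{proof}

This completes the proof of the main theorem.

\section{Finitely generated extensions of $\BD{\infty}$} \label{sec: extensions}

We now turn to the logical consequences, using the terminology of~\cite{font16}. A \emph{structure} is a De~Morgan lattice with a designated upset. The logic determined by all structures is $\BD{\infty}$, and $\BD{n}$ is its extension by the $n$-adjunction rule. An extension of $\BD{\infty}$ is \emph{finitely generated} if it is determined by finitely many finite structures. We use the standard fact that a logic determined by finitely many finite matrices is finitary~\cite{font16}.

Let $\Fr$ be the free De~Morgan lattice on the countably infinite set of variables. Then $\Gamma \vdash_{\BD{\infty}} \varphi$ holds exactly when $\gamma \leq \varphi$ in $\Fr$ for some $\gamma \in \Gamma$. We may thus regard each theory $T$ of an extension $\logic{L}$ as an upset of $\Fr$, and $\pair{\Fr}{T}$ is a model of $\logic{L}$. If $h\colon \alg{A} \to \alg{B}$ is a homomorphism, then $\pair{\alg{A}}{h^{-1}[G]}$ validates the same rules as its \emph{image}, the substructure of $\pair{\alg{B}}{G}$ on $h[\alg{A}]$.

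Applied to theories, the main theorem shows that $\BD{n}$ is the logic of $\DMm{n}$. In the same way it gives the completeness theorems of~\cite{dm} for the logics of complete, consistent, classical, and Kalman $n$-filters.

\subsection{The two hierarchies}

A logic has the \emph{$n$-proof by cases property ($n$-PCP)} if
\begin{align*}
  \Gamma, \bigvee_{j \neq i} \varphi_{j} \vdash \psi \text{ for each } i \in \{ 0, \dots, n \} \implies \Gamma, \varphi_{0} \vee \dots \vee \varphi_{n} \vdash \psi.
\end{align*}
The $1$-PCP is called the \emph{PCP}. An upset $F$ is \emph{$n$-prime} if $x_{0} \vee \dots \vee x_{n} \in F$ implies $\bigvee_{j \neq i} x_{j} \in F$ for some $i$. The $n$-prime filters are the complements of the prime $n$-filters of the order dual. By Lemma~\ref{lemma: decomposition} they are the intersections of $n$ prime filters. By Lemma~\ref{lemma: hom} they are thus the homomorphic preimages of the designated set $\{ \True, \Both \}^{n}$ of the direct power $(\DMm{1})^{n}$.

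\begin{theorem}[Logics of prime upsets] \label{thm: pcp}
For an extension $\logic{L}$ of $\BD{\infty}$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\logic{L}$ is finitary, extends $\BD{n}$, and has the PCP;
\item $\logic{L}$ is determined by a set of substructures of $\DMm{n}$;
\item $\logic{L}$ is determined by finitely many finite structures whose designated sets are prime $n$-filters.
\end{enumerate}
They hold for some $n$ whenever $\logic{L}$ is finitely generated and has the PCP.
\end{theorem}

\begin{theorem}[Logics of filters] \label{thm: npcp}
For an extension $\logic{L}$ of $\BD{1}$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\logic{L}$ is finitary and has the $n$-PCP;
\item $\logic{L}$ is determined by a set of substructures of $(\DMm{1})^{n}$;
\item $\logic{L}$ is determined by finitely many finite structures whose designated sets are $n$-prime.
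\end{enumerate}
They hold for some $n$ whenever $\logic{L}$ is finitely generated.
\end{theorem}

\begin{proof}[Proof of both theorems]
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i) are immediate. Assume (i), and let $\Gamma \nvdash_{\logic{L}} \varphi$. By finitarity there is a maximal theory $T \supseteq \Gamma$ omitting $\varphi$. Then $\psi \notin T$ if and only if $T, \psi \vdash_{\logic{L}} \varphi$. Hence $T$ is a prime $n$-filter in the first theorem and an $n$-prime filter in the second. So $\pair{\Fr}{T}$ has an image in $\DMm{n}$ or $(\DMm{1})^{n}$, respectively. This image is a model of $\logic{L}$ which refutes $\Gamma \vdash \varphi$, and (ii) follows.

In a lattice with at most $n$ elements, two of $x_{0}, \dots, x_{n}$ coincide, so every upset is an $n$-prime $n$-filter. This gives the final claims.
\end{proof}

The \emph{disjunctive variant} of a finitary rule $\Gamma \vdash \varphi$ is $\set{\gamma \vee z}{\gamma \in \Gamma} \vdash \varphi \vee z$, where $z$ is a new variable. It holds in $\pair{\alg{A}}{F}$ exactly when the original rule holds in each $\pair{\alg{A}}{F^{\vee c}}$.

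\begin{fact} \label{fact: variants}
Let $R$ be a set of finitary rules. The extension of $\BD{\infty}$ by their disjunctive variants is the logic of the structures which validate $R$ and have a prime designated set.
\end{fact}

\begin{proof}
If $F$ is prime, then each $F^{\vee c}$ is either $F$ or the whole lattice, which gives soundness. Now suppose that $\varphi$ lies outside the theory $T$ generated by $\Gamma$ in this extension. Each $T^{\vee c}$ validates $R$, and so does any directed union of these upsets. Lemma~\ref{lemma: extension} thus yields a prime upset of $\Fr$ which validates $R$, contains $\Gamma$, and omits $\varphi$.
\end{proof}

The free De~Morgan lattice on $4^{n}$ generators is finite, being generated as a distributive lattice by the literals. Choose one formula for each of its elements. Let $R_{n}(\logic{L})$ be the finite set of all rules made of these formulas which are valid in $\logic{L}$.

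\begin{theorem}[Finite bases] \label{thm: bases}
If $\logic{L}$ satisfies the conditions of Theorem~\ref{thm: pcp}, then it is the extension of $\BD{\infty}$ by the disjunctive variants of the rules in $R_{n}(\logic{L})$. If $\logic{L}$ satisfies the conditions of Theorem~\ref{thm: npcp}, then it is the least extension of $\BD{1}$ which has the $n$-PCP and validates $R_{n}(\logic{L})$.
\end{theorem}

\begin{proof}
A structure with at most $4^{n}$ elements which validates $R_{n}(\logic{L})$ is a model of $\logic{L}$. Indeed, if a valuation refuted a rule of $\logic{L}$, then identifying variables with the same value would yield a refuted rule of $\logic{L}$ in at most $4^{n}$ variables.

For the first claim, $\logic{L}$ is determined by prime upsets validating $R_{n}(\logic{L})$, so by Fact~\ref{fact: variants} it suffices to show that every such upset gives a model of $\logic{L}$. Such an upset is an $n$-filter, since $n$-adjunction has $n+1 \leq 4^{n}$ variables. It therefore has an image in $\DMm{n}$, and this image is a model of $\logic{L}$ by the first paragraph.

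For the second claim, let $\logic{L}'$ be any extension of $\BD{1}$ which has the $n$-PCP and validates $R_{n}(\logic{L})$. The logic generated by the finitary rules of $\logic{L}'$ has the same properties, so by Theorem~\ref{thm: npcp} it is determined by substructures of $(\DMm{1})^{n}$. These are models of $\logic{L}$ by the first paragraph. Hence $\logic{L}'$ extends $\logic{L}$.
\end{proof}

The set $R_{n}(\logic{L})$ can be computed by truth tables. Shramko~\cite{shramko-fde} gave finitely many single-premise rules which derive $\varphi$ from $\gamma$ exactly when $\gamma \leq \varphi$ in $\Fr$, that is, a finite axiomatization of $\BD{\infty}$. Adding these rules yields, as in~\cite{dm}, a finite Hilbert-style calculus in the first case. In the second case it yields a finite Gentzen-style calculus, whose axioms are the instances of these rules, of adjunction, and of $R_{n}(\logic{L})$, and whose rules are Identity, Weakening, Cut, and the $n$-PCP.

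\subsection{The logic of anything but falsehood}

Shramko's logic is determined by the structure $\pair{\DM}{\{ \True, \Neither, \Both \}}$. If neither $y$ nor $\neg y$ equals $\False$, then $y = \neg y$. This structure therefore validates the rule
\begin{align} \label{abf}
  x \wedge \neg y, \, y \vdash x \wedge y.
\end{align}
It is claimed in~\cite{dm} that the logic is axiomatized over $\BD{\infty}$ by the three rules in the following statement.

\begin{fact} \label{fact: counterexample}
The rule \eqref{abf} is not derivable over $\BD{\infty}$ from $2$-adjunction, $\emptyset \vdash x \vee \neg x$, and $x \vee y, \neg x \vee y \vdash (x \wedge \neg x) \vee y$.
\end{fact}

\begin{proof}
Take the square of the chain $0 < 1 < 2$ with $\neg (a, b) := (2-b, 2-a)$, and designate every element except $(0,0)$. The designated set is a union of two prime filters, hence a prime $2$-filter, and it contains every $x \vee \neg x$. If $x = (a,b)$ and $x \wedge \neg x = (0,0)$, then $a = 0$ or $b = 2$, and also $b = 0$ or $a = 2$. So $x = (0,0)$ or $\neg x = (0,0)$. The rule $x, \neg x \vdash x \wedge \neg x$ therefore holds, and by primeness so does its disjunctive variant, which is the third rule. However, $x := (0,1)$ and $y := (1,0)$ give $x \wedge \neg y = (0,1)$ and $x \wedge y = (0,0)$, refuting \eqref{abf}.
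\end{proof}

This nine-element structure embeds into $\DMm{2}$, but it is missing from the list of substructures on which the claim in~\cite{dm} rests. The correct axiomatization needs no such list.

\begin{theorem}[Completeness for the logic of anything but falsehood] \label{thm: abf}
The logic of $\pair{\DM}{\{ \True, \Neither, \Both \}}$ is obtained by adding to $\BD{\infty}$ the two rules $\emptyset \vdash x \vee \neg x$ and $(x \wedge \neg y) \vee z, \, y \vee z \vdash (x \wedge y) \vee z$.
\end{theorem}

\begin{proof}
Over $\BD{\infty}$, the law of the excluded middle is equivalent to its disjunctive variant. The set $\{ \True, \Neither, \Both \}$ is prime and validates both this law and \eqref{abf}. By Fact~\ref{fact: variants}, it suffices to show that every prime upset $G$ which validates these two rules, other than the whole lattice, is a homomorphic preimage of $\{ \True, \Neither, \Both \}$.

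The set $N := \set{\neg x}{x \notin G}$ is a non-empty filter. It is contained in $G$, because $G$ is prime and contains each $x \vee \neg x$. Let $P$ be a maximal filter with $N \subseteq P \subseteq G$. Then
\begin{align} \label{max}
  x \in P \iff p \wedge x \in G \text{ for all } p \in P.
\end{align}
It follows that $P$ is prime: if $p, q \in P$ and $p \wedge x, \, q \wedge y \notin G$, then $p \wedge q \wedge (x \vee y) \notin G$.

Now $h_{P}(x) = \False$ means that $x \notin P$ and $\neg x \in P$. This holds if $x \notin G$, since $N \subseteq P \subseteq G$. It fails if $x \in G$: in that case $\neg x \in P$ gives $p \wedge \neg x \in G$ for all $p \in P$, hence $p \wedge x \in G$ by \eqref{abf}, and $x \in P$ by \eqref{max}. Thus $G = h_{P}^{-1} \{ \True, \Neither, \Both \}$.
\end{proof}

\end{document}
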